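\documentclass[11pt,twoside]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Apq}{\mathscr{A}_{\vec p(\cdot),q(\cdot)}}
\newcommand{\MW}{\mathcal{M}_{\alpha,\vec W}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

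\begin{document}

\title{\bf\Large Muckenhoupt's Theorem for Unbounded Variable Exponents
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B35, 46E30, 47A56.\endgraf
{\it Key words and phrases}. Maximal operator, variable Lebesgue space,
unbounded exponent, matrix weight, multilinear weight, averaging operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
Let $p(\cdot)$ be an exponent with $p_->1$ whose reciprocal is log-H\"older
continuous. In this article, we prove that the Hardy--Littlewood maximal
operator is bounded on the weighted variable Lebesgue space $L^{p(\cdot)}_w$
if and only if $w\in\mathcal{A}_{p(\cdot)}$, even when $p(\cdot)$ is unbounded or
takes the value $\infty$. This confirms a conjecture made by Cruz-Uribe, Fiorenza,
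and Neugebauer in 2012. It is a special case of our main theorem, which treats
multilinear fractional maximal operators with matrix weights and also confirms the
bilinear conjecture of Cruz-Uribe and Guzm\'an. The proof shows that the dual
weights are variable $A_\infty$ weights in the sense of Yang, Yuan, and Zeng,
and it uses reverse H\"older's inequality for these weights only. An example shows
that the weight itself may satisfy no such inequality. Finally, we confirm
a second conjecture of Cruz-Uribe and Guzm\'an: Diening's averaging criterion holds
for the multilinear maximal operator, with no regularity of the exponents.}
\end{minipage}
\end{center}

\vspace{0.2cm}

\tableofcontents

\section{Introduction}

All function spaces in this article are defined over $\rn$ with the Lebesgue measure,
and we suppress $\rn$ in their symbols.

Muckenhoupt \cite{m72} found the weights for which the Hardy--Littlewood maximal
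operator
$$Mf(x):=\sup_{Q\ni x}\fint_Q|f(y)|\,dy$$
is bounded on weighted Lebesgue spaces. If the weight is regarded as a multiplier,
his theorem covers every $p\in(1,\infty]$, including $p=\infty$.
The unweighted theory of variable Lebesgue spaces has the same range.
Indeed, $M$ is bounded on $L^{p(\cdot)}$ whenever $p_->1$ and $1/p(\cdot)$ is
log-H\"older continuous, whether or not $p(\cdot)$ is bounded \cite{cdf09,dhhms09};
see \cite{adk25} for a recent weakening of the regularity, and
Section \ref{sec scalar} for the notation. For weighted variable Lebesgue spaces,
Cruz-Uribe, Diening, and H\"ast\"o \cite{cdh11} and Cruz-Uribe, Fiorenza, and
Neugebauer \cite{cfn12} proved that
\begin{align}\label{eq muck}
\|wMf\|_{L^{p(\cdot)}}\le C\|wf\|_{L^{p(\cdot)}}\ \text{ for all }f
\quad\Longleftrightarrow\quad w\in\mathcal{A}_{p(\cdot)}
\end{align}
under the same assumptions together with $p_+<\infty$.
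It was conjectured in \cite{cfn12} that this last restriction is superfluous.
Cruz-Uribe and Guzm\'an \cite{cg20} extended \eqref{eq muck} to the bilinear
maximal operator of Lerner et al.\ \cite{loptt09}, again for bounded exponents.
In \cite[Section 2]{cg20} they restated the conjecture, posed its bilinear version,
and observed that the known arguments depend on the boundedness of the exponents.
Very recently, Lerner \cite{l26b} proved that the boundedness of $M$ passes from
$L^{p(\cdot)}_w$ to its associate space, and Gon\c{c}alves, Oikari, and Roberts
\cite{gor26} characterized this boundedness for arbitrary measurable exponents.
Both results assume $1<p_-\le p_+<\infty$.

The situation for matrix weights is similar. The matrix-weighted maximal operator was
introduced by Christ and Goldberg \cite{cg01,g03}, and Kakaroumpas and
Nieraeth \cite{kn24} characterized the boundedness of its multilinear version for
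constant exponents. Cruz-Uribe and Penrod \cite{cp23,cp24} introduced variable
matrix weights and proved a reverse H\"older's inequality, which Nieraeth and Penrod
\cite{np25} used to obtain the matrix version of \eqref{eq muck} for $p_+<\infty$.
Building on the classes of Volberg \cite{v97}, Yang, Yuan, and Zeng \cite{yyz26} then
developed a theory of scalar and matrix $A_\infty$ weights for bounded variable exponents.

We are thus led to ask whether these maximal inequalities remain true for unbounded
exponents. To our knowledge, this has been open even for \eqref{eq muck}.
We show that they do, for the following weights and operators.
A \emph{scalar weight} is a measurable function that is positive and finite almost
everywhere. A \emph{matrix weight} of size $d$ is a measurable function whose values
are, almost everywhere, positive definite Hermitian $d\times d$ matrices.

\begin{definition}\label{def main}
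\begin{itemize}
\item[(i)] Let $p:\rn\to[1,\infty]$ be measurable. We write
$w\in\mathcal{A}_{p(\cdot)}$ if $w$ is a scalar weight and
$$[w]_{\mathcal{A}_{p(\cdot)}}:=\sup_Q|Q|^{-1}\|w\one_Q\|_{L^{p(\cdot)}}
\|w^{-1}\one_Q\|_{L^{p'(\cdot)}}<\infty.$$
\item[(ii)] Let $m\in\mathbb{N}$ and $\alpha\in[0,mn)$, and let
$p_1,\dots,p_m:\rn\to[1,\infty]$ be measurable with
\begin{align}\label{def q}
\frac1{q(\cdot)}:=\sum_{j=1}^m\frac1{p_j(\cdot)}-\frac\alpha n\ge0.
\end{align}
Let $\vec W:=(W_1,\dots,W_m)$, where $W_j$ is a matrix weight of size $d_j$.
We write $\vec W\in\Apq$ if
$$[\vec W]_{\Apq}:=\sup_Q|Q|^{\frac\alpha n-m}\left\|\one_Q(x)\prod_{j=1}^m
\Big\|\,\|W_j(x)W_j^{-1}(\cdot)\|\one_Q\Big\|_{L^{p_j'(\cdot)}}
\right\|_{L^{q(\cdot)}_x}<\infty,$$
where the outer quasi-norm acts on the variable $x$.
\item[(iii)] For measurable $f_j:\rn\to\mathbb{C}^{d_j}$, let
$$\MW(\vec f)(x):=\sup_{Q\ni x}|Q|^{\frac\alpha n}\prod_{j=1}^m
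\fint_Q\left|W_j(x)W_j^{-1}(y)f_j(y)\right|\,dy.$$
\end{itemize}
\end{definition}

Our main result, Theorem \ref{thm main}, states that, if each $1/p_j(\cdot)$ is
log-H\"older continuous and $(p_j)_->1$, then $\MW$ is bounded from
$L^{p_1(\cdot)}\times\cdots\times L^{p_m(\cdot)}$ to $L^{q(\cdot)}$ if and only if
$\vec W\in\Apq$. Any of the exponents may be unbounded, or infinite on an arbitrary
closed set allowed by this regularity. For scalar weights and $\alpha=0$, the cases
$m=1$ and $m=2$ are the two conjectures above. Unbounded exponents arise
even when the data have bounded exponents. In \eqref{def q}, $q(\cdot)$ is infinite
wherever $\sum_j1/p_j(\cdot)$ reaches the critical value $\alpha/n$; and the conjugate of
an exponent with $p_-=1$ is always unbounded (see Corollary \ref{cor weak}).

The obstacle is the following. If $p_+<\infty$ and $w\in\mathcal{A}_{p(\cdot)}$,
then $w^{p(\cdot)}$ is a classical $A_\infty$ weight \cite{cfn12} and $w$ satisfies a
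reverse H\"older's inequality in $L^{p(\cdot)}$ \cite{cp24}.
Both facts fail when $p_+=\infty$; see Example \ref{ex fail}.
We get around this by means of the central idea of \cite{yyz26}. There, the
$L^{p(\cdot)}$ average of a weight is compared with its geometric mean, and this
condition, which involves no conjugate exponent, is shown to be a classical $A_\infty$
condition on the $p(\cdot)$-th power of the weight. We apply it to the dual weights
$W_j^{-1}$ alone, whose exponents $p_j'(\cdot)$ are bounded because $(p_j)_->1$.
On the target side, we never raise a function to the power $q(\cdot)$. Instead we
dominate the maximal function pointwise by $\Psi^{1/q(\cdot)}$ for an explicit
integrable function $\Psi$. Large cubes near the origin, on which the exponents are not
nearly constant, need a separate argument that uses the finite dimension of the matrices.

We also treat exponents without regularity. Diening \cite{d05} proved that, for
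$1<p_-\le p_+<\infty$, $M$ is bounded on $L^{p(\cdot)}$ if and only if the averaging
operators over disjoint cubes are uniformly bounded, and Lerner \cite{l26a} recast this
as a pair of $A_\infty$-type conditions. Cruz-Uribe and Guzm\'an
\cite[Section 5]{cg20} conjectured that Diening's theorem has a bilinear analogue.
We prove it for every $m$ in Theorem \ref{thm diening}, again by
splitting a multilinear condition into $A_\infty$ conditions.

The rest of the article consists of three sections.

In Section \ref{sec scalar}, we estimate the norms of variable powers for possibly
unbounded exponents (see Proposition \ref{prop power}). We then give a short proof of
the reverse H\"older's inequality of \cite{yyz26} (see Theorem \ref{thm RH}) and show that
it does not extend to unbounded exponents (see Example \ref{ex fail}).

In Section \ref{sec matrix}, we state the main theorem and its scalar case
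(see Corollary \ref{cor scalar}). The $A_\infty$ property of the dual weights is
established in Subsection \ref{sec dual} and the theorem is proved in
Subsection \ref{sec proof}. Subsection \ref{sec weak} contains an application to
singular integrals.

In Section \ref{sec rough}, we prove the multilinear averaging criterion.

We close the introduction with some notation. Cubes have edges parallel to the axes,
and $l(Q)$ and $c_Q$ are the edge length and the center of $Q$. The cube $\lambda Q$ has
center $c_Q$ and edge length $\lambda l(Q)$. We write $\one_E$ for the characteristic
function of $E$, $\fint_E:=|E|^{-1}\int_E$, and $V(E):=\int_EV$.
For a matrix, $\|\cdot\|$ is the operator norm. Conjugate exponents are defined by
$1/p+1/p'=1$. We put $s^0:=1$ for all $s\in[0,\infty]$, $s^\infty:=0$ for
$s\in[0,1]$, and $s^\infty:=\infty$ for $s>1$. The relation $A\lesssim B$ stands for
$A\le CB$, where $C$ does not depend on the cubes, points, and functions under
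consideration, and $A\sim B$ stands for $A\lesssim B\lesssim A$.

\section{Log-H\"older Exponents and Scalar Weights}\label{sec scalar}

This section contains the scalar tools. After recalling the spaces, we estimate
variable powers in Subsection \ref{sec power}, and we discuss reverse H\"older's
inequality and its failure in Subsection \ref{sec RH}.

For a measurable $p:\rn\to(0,\infty]$, let $p_-:=\essinf p$ and $p_+:=\esssup p$.
Let $\mathcal{P}_0$ consist of all such $p$ with $p_->0$. For $p\in\mathcal{P}_0$, the
space $L^{p(\cdot)}$ is defined by the quasi-norm
$$\|f\|_{L^{p(\cdot)}}:=\inf\left\{\lambda>0:
\int_{\rn}\left[\frac{|f(x)|}\lambda\right]^{p(x)}dx\le1\right\},$$
and $\|f\|_{L^{p(\cdot)}_w}:=\|wf\|_{L^{p(\cdot)}}$. The convention of
\cite{cfn12,cg20} on the set $\{p=\infty\}$ gives an equivalent quasi-norm.
Let $\mathcal{B}$ be the set of all measurable $\Phi\ge0$ with $\int_{\rn}\Phi\le1$.

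\begin{lemma}\label{lem basic}
Let $p\in\mathcal{P}_0$.
\begin{itemize}
\item[{\rm(i)}] $\|f\|_{L^{p(\cdot)}}\le1$ if and only if $|f|\le\Phi^{1/p(\cdot)}$
almost everywhere for some $\Phi\in\mathcal{B}$. Hence, if $|f|\le\Phi^{1/p(\cdot)}$ and
$\int\Phi\le K$ with $K\ge1$, then $\|f\|_{L^{p(\cdot)}}\le K^{1/p_-}$.
\item[{\rm(ii)}] $\|\cdot\|_{L^{p(\cdot)}}$ is a quasi-norm with the Fatou property.
If $1/p=1/p_1+1/p_2$, then
$\|fg\|_{L^{p(\cdot)}}\le2^{1/p_-}\|f\|_{L^{p_1(\cdot)}}\|g\|_{L^{p_2(\cdot)}}$.
\item[{\rm(iii)}] If $p_-\ge1$, then $\|\cdot\|_{L^{p(\cdot)}}$ is a norm and
$\|f\|_{L^{p(\cdot)}}\sim\sup\{\int|fg|:\|g\|_{L^{p'(\cdot)}}\le1\}$.
\item[{\rm(iv)}] If $p_+<\infty$ and $s:=\|f\|_{L^{p(\cdot)}}\in(0,\infty)$, then
$\int(|f|/s)^{p(\cdot)}=1$. In particular, $\int|f|^{p(\cdot)}$ lies between
$s^{p_-}$ and $s^{p_+}$.
\end{itemize}
\end{lemma}

Here (i) follows from monotone convergence, with $\Phi:=|f|^{p(\cdot)}$.
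The Fatou property also follows from monotone convergence, and the two inequalities
in (ii) follow from (i) by adding the two majorants. Part (iii) is
\cite[Corollary 3.2.14]{dhhr11}, and (iv) follows from dominated convergence.

\begin{definition}
A function $a:\rn\to\mathbb{R}$ belongs to $LH$ if there are constants $C_a$ and
$a_\infty$ such that, for all $x\neq y$,
$$|a(x)-a(y)|\le\frac{C_a}{\log(e+1/|x-y|)}\quad\text{and}\quad
|a(x)-a_\infty|\le\frac{C_a}{\log(e+|x|)}.$$
We write $p\in\Plog$ if $p\in\mathcal{P}_0$ and $1/p\in LH$, and then we put
$1/p_\infty:=(1/p)_\infty\in[0,\infty)$.
\end{definition}

For a cube $Q$, let $1/p_Q:=\fint_Q1/p$. The next lemma is
\cite[Corollary 4.5.9]{dhhr11}, which allows unbounded exponents.
If $p_-<1$, apply it to $p/p_-$.

\begin{lemma}\label{lem cube}
Let $p\in\Plog$. Then $\|\one_Q\|_{L^{p(\cdot)}}\sim|Q|^{1/p_Q}$ for every cube $Q$,
and $\|\one_Q\|_{L^{p(\cdot)}}\sim|Q|^{1/p_\infty}$ if $|Q|\ge1$.
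\end{lemma}

For $f\ge0$, we use the averages
$$\langle f\rangle_{p(\cdot),Q}:=\frac{\|f\one_Q\|_{L^{p(\cdot)}}}{\|\one_Q\|_{L^{p(\cdot)}}}
\quad\text{and}\quad G_Q(f):=\exp\left(\fint_Q\log f\right).$$
Let $p,p_1,p_2\in\Plog$ with $1/p\ge1/p_1+1/p_2$. Apply Lemma \ref{lem basic}(ii)
to $f\one_Q$, $g\one_Q$, and $\one_Q$, and then use Lemma \ref{lem cube}. This gives
the first of the two estimates
\begin{align}\label{eq holder}
\langle fg\rangle_{p(\cdot),Q}\lesssim\langle f\rangle_{p_1(\cdot),Q}
\langle g\rangle_{p_2(\cdot),Q}
\quad\text{and}\quad G_Q(f)\lesssim\langle f\rangle_{p(\cdot),Q}.
\end{align}
The second follows from the first and Jensen's inequality with the constant
exponent $\min\{1,p_-\}$.

\subsection{Norms of Variable Powers}\label{sec power}

We call a cube $Q$ \emph{central} if $l(Q)\ge1$ and $\dist(\mathbf{0},Q)\le l(Q)$.
For any cube $Q$, let
$$\omega(Q):=\log\left(e+l(Q)+l(Q)^{-1}+|c_Q|\right).$$
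For $k\in\{0,1,\dots\}$, let $Q_k:=[-2^k,2^k]^n$. Let $D_0:=Q_0$ and
$D_k:=Q_k\setminus Q_{k-1}$ for $k\ge1$. Note that $|\log|Q||\le n\,\omega(Q)$,
and that $Q_0\subset6Q$ for central $Q$.

\begin{lemma}\label{lem LH}
Let $a\in LH$ and $a_Q:=\fint_Qa$.
\begin{itemize}
\item[{\rm(i)}] If $Q$ is not central, then $|a(x)-a_Q|\lesssim1/\omega(Q)$ for all $x\in Q$.
\item[{\rm(ii)}] If $Q$ is central, then
$|a_Q-a_\infty|\le\fint_Q|a-a_\infty|\lesssim1/\omega(Q)$.
\item[{\rm(iii)}] If $a\ge0$ and $N>0$, then, for all $s\in(0,1]$ and $x\in\rn$,
$$s^{a_\infty}\le e^{NC_a}\left[s+(e+|x|)^{-N}\right]^{a(x)}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $l:=l(Q)$. If $Q$ is not central, then $l\le\max\{1,|x|\}$ for all $x\in Q$.
Thus $e+|x|\sim e+|c_Q|$ on $Q$ and $\omega(Q)\lesssim\log(e+1/l)+\log(e+|c_Q|)$.
The two conditions defining $LH$ bound the oscillation of $a$ on $Q$ by constant multiples
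of $1/\log(e+1/l)$ and of $1/\log(e+|c_Q|)$, respectively. This gives (i).

If $Q$ is central, then $\omega(Q)\sim\log(e+l)$. Splitting $Q$ according to whether
$|x|\le\sqrt l$, we get
$$\fint_Q|a-a_\infty|\lesssim l^{-\frac n2}+\frac1{\log(e+\sqrt l)}\lesssim\frac1{\omega(Q)},$$
which is (ii). For (iii), let $u:=\max\{s,(e+|x|)^{-N}\}\le1$. Then
$|a(x)-a_\infty||\log u|\le NC_a$, and so
$s^{a_\infty}\le u^{a_\infty}\le e^{NC_a}u^{a(x)}$. The lemma is proved.
\end{proof}

We use (i) and (ii) in the following form. If $|\log\mu|\lesssim\omega(Q)$, then
\begin{align}\label{eq freeze}
\mu^{a_Q}\sim\mu^{a(x)}\ \text{ for $x\in Q$, if $Q$ is not central};\qquad
\mu^{a_Q}\sim\mu^{a_\infty},\ \text{ if $Q$ is central}.
\end{align}

\begin{definition}
Let $N\ge1$. A scalar weight $V$ is \emph{$N$-tempered} if
$|\log V(Q)|\le N\omega(Q)$ for every cube $Q$ and $V(Q)\ge1/N$ for every central cube $Q$.
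\end{definition}

For such a weight we have $V(Q_k)\le2^{N(k+3)}$. Summing over the sets $D_k$, we obtain
\begin{align}\label{eq tail}
\int_{\rn}V(x)(e+|x|)^{-N-1}\,dx\lesssim1.
\end{align}
For $A_\infty$ weights and bounded exponents, the following estimate is contained in
\cite[Corollary 3.7]{dh08} and \cite[Lemma 2.33]{yyz26}. We need it without either restriction.

\begin{proposition}\label{prop power}
Let $p\in\Plog$ and let $V$ be $N$-tempered. Then, for every cube $Q$,
$$\left\langle V^{1/p(\cdot)}\right\rangle_{p(\cdot),Q}\lesssim
\left(\fint_QV\right)^{1/p_Q},$$
with a constant depending only on $n$, $p(\cdot)$, and $N$.
\end{proposition}

\begin{proof}
Let $a:=1/p$ and $\mu:=V(Q)$. By Lemma \ref{lem cube}, it is enough to show that
$\|\mu^{-a_Q}V^a\one_Q\|_{L^{p(\cdot)}}\lesssim1$. If $Q$ is not central, then
\eqref{eq freeze} gives $\mu^{-a_Q}V^a\sim(V/\mu)^a$ on $Q$. If $Q$ is central, then
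\eqref{eq freeze} and Lemma \ref{lem LH}(iii) with $s:=1/(N\mu)\le1$ give
$$\mu^{-a_Q}V(x)^{a(x)}\lesssim\left[\frac{V(x)}\mu+V(x)(e+|x|)^{-N-1}\right]^{a(x)}.$$
In both cases the function raised to the power $a$ has integral $\lesssim1$ over $Q$,
by \eqref{eq tail}. Lemma \ref{lem basic}(i) now completes the proof.
\end{proof}

\subsection{Reverse H\"older's Inequality and Its Failure}\label{sec RH}

Following \cite{yyz26}, we write $w\in\mathcal{A}_{t(\cdot),\infty}$ if $w$ is a scalar
weight, $w\one_Q\in L^{t(\cdot)}$ for every cube $Q$, and
$$[w]_{\mathcal{A}_{t(\cdot),\infty}}:=\sup_Q\frac{\langle w\rangle_{t(\cdot),Q}}{G_Q(w)}<\infty.$$
For $t\equiv1$ this is the classical class $A_\infty$. A weight in $A_\infty$ is doubling
and satisfies a reverse H\"older's inequality, with constants that depend only on $n$
and a bound for its characteristic; see \cite[Section 7.3]{g14}.

The next theorem is due to Yang, Yuan, and Zeng \cite[Theorem 2.47]{yyz26}. For
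completeness we derive it from Proposition \ref{prop power}. We follow their strategy
of showing that $w^{t(\cdot)}\in A_\infty$.

\begin{theorem}\label{thm RH}
Let $t\in\Plog$ with $1\le t_-\le t_+<\infty$, and let $K\ge1$. There are
$r>1$ and $C>0$, depending only on $n$, $t(\cdot)$, and $K$, such that
$$\langle w\rangle_{rt(\cdot),Q}\le C\langle w\rangle_{t(\cdot),Q}$$
for every cube $Q$ and every $w$ with $[w]_{\mathcal{A}_{t(\cdot),\infty}}\le K$.
\end{theorem}

\begin{proof}
By homogeneity we may assume $\|w\one_{Q_0}\|_{L^{t(\cdot)}}=1$. Let
$s_Q:=\|w\one_Q\|_{L^{t(\cdot)}}$ and $\WW:=w^{t(\cdot)}$. Since $t$ is bounded,
$t\in LH$, and Lemma \ref{lem LH}(i) and (ii) for $a:=1/t$ remain true with
$a$, $a_Q$, $a_\infty$ replaced by $t$, $t_Q$, $t_\infty$. In particular,
$\fint_Q|t-t_Q|\lesssim1/\omega(Q)$ for every cube $Q$.

We first show that $\WW$ is tempered. By \eqref{eq holder} and the hypothesis,
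\begin{align}\label{eq three}
G_Q(w)\sim\fint_Qw\sim\langle w\rangle_{t(\cdot),Q}.
\end{align}
Thus $w\in A_\infty$, so $w$ is doubling, and $w(Q_0)\sim1$. Comparing $Q$ and $Q_0$
with a cube that contains both and has edge length $\lesssim1+l(Q)+|c_Q|$, we find that
$|\log w(Q)|\lesssim\omega(Q)$. By \eqref{eq three} and Lemma \ref{lem cube},
\begin{align}\label{eq logs}
|\log s_Q|+|\log G_Q(w)|\lesssim\omega(Q).
\end{align}
If $Q$ is central, the same facts give $s_Q\sim s_{6Q}\ge s_{Q_0}=1$. By
Lemma \ref{lem basic}(iv), $\WW$ is therefore $N$-tempered with $N\lesssim1$.

Next we claim that $\WW(Q)\lesssim s_Q^{t_Q}$. Lemma \ref{lem basic}(iv) gives
$\int_Q\WW s_Q^{-t(\cdot)}=1$. If $Q$ is not central, then $s_Q^{t(x)}\sim s_Q^{t_Q}$ on
$Q$ by \eqref{eq logs}, and the claim follows. If $Q$ is central, then $s_Q\gtrsim1$.
By \eqref{eq logs} and Lemma \ref{lem LH}(iii) with $a:=t$ and $s:=\min\{1,1/s_Q\}$,
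$$s_Q^{-t_Q}\sim s_Q^{-t_\infty}\lesssim s_Q^{-t(x)}+(e+|x|)^{-N-1}.$$
We multiply by $\WW(x)$, integrate over $Q$, and use \eqref{eq tail} to get the claim.
By Lemma \ref{lem cube} and \eqref{eq three}, it follows that
\begin{align}\label{eq modular}
\fint_Q\WW\lesssim\langle w\rangle_{t(\cdot),Q}^{t_Q}\sim G_Q(w)^{t_Q}.
\end{align}

Let $h:=\log(w/G_Q(w))$. Then $\fint_Qh=0$, and hence
$\fint_Q|h|=2\fint_Q\max\{h,0\}\le2\fint_Qe^h\lesssim1$. By this and \eqref{eq logs},
$$\left|\log G_Q(\WW)-t_Q\log G_Q(w)\right|
=\left|\fint_Q(t-t_Q)h+\log G_Q(w)\fint_Q(t-t_Q)\right|\lesssim1.$$
Together with \eqref{eq modular}, this shows that $\fint_Q\WW\lesssim G_Q(\WW)$.
So $\WW\in A_\infty$, and there is $r>1$ such that
$\fint_Q\WW^r\sim(\fint_Q\WW)^r$ for all cubes $Q$.

Consequently $\WW^r$ is doubling and $|\log\WW^r(Q)|\lesssim\omega(Q)$. For central $Q$
we have $\WW^r(Q)\gtrsim\WW^r(6Q)\ge\WW^r(Q_0)\sim1$. Thus $\WW^r$ is tempered.
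Proposition \ref{prop power} with $V:=\WW^r$ and $p:=rt$, and then \eqref{eq modular}, yield
$$\langle w\rangle_{rt(\cdot),Q}\lesssim\left(\fint_Q\WW^r\right)^{\frac1{rt_Q}}
\sim\left(\fint_Q\WW\right)^{\frac1{t_Q}}\lesssim\langle w\rangle_{t(\cdot),Q}.$$
Theorem \ref{thm RH} is proved.
\end{proof}

The assumption $t_+<\infty$ cannot be removed, even for Muckenhoupt weights.

\begin{example}\label{ex fail}
There are a finite-valued $p\in\Plog$ on $\mathbb{R}$ with $p_-=2$ and a weight
$w\in\mathcal{A}_{p(\cdot)}$ such that, for every $r>1$, $w\one_I\notin L^{rp(\cdot)}$
for some interval $I$. In particular, $w^{p(\cdot)}\notin A_\infty$.

To see this, let $p$ be continuous and even, equal to $2$ on $[0,18]$, equal to $k$ on
$[4^k-2,4^k+2]$ for each integer $k\ge2$, and affine on the remaining intervals. Then $p$ is
Lipschitz and $p(x)\gtrsim\log(e+|x|)$, so $p\in\Plog$. Let $I_k:=[4^k-1,4^k+1]$ and
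$E:=\bigcup_{k\ge2}I_k$. Define
$$w(x):=|x-4^k|^{-(1-2^{-k})/k}\ \text{ on }I_k\quad\text{and}\quad
w:=1\ \text{ outside }E.$$
Then $w\one_{I_k}\notin L^{rp(\cdot)}$ as soon as $r(1-2^{-k})\ge1$.

By Lemma \ref{lem cube}, it remains to bound
$\langle w\rangle_{p(\cdot),Q}\langle w^{-1}\rangle_{p'(\cdot),Q}$.
Since $\int_E(w/8)^{p(\cdot)}=\sum_{k\ge2}8^{-k}2^{k+1}\le1$, we have
$\|w\one_E\|_{L^{p(\cdot)}}\le8$. If $|Q|\ge1$, then $\|\one_Q\|_{L^{p(\cdot)}}\ge1$,
and so $\langle w\rangle_{p(\cdot),Q}\le9$, while $w^{-1}\le1$. If $Q$ does not meet $E$,
then $w=1$ on $Q$. Finally, suppose that $|Q|<1$ and $Q$ meets $I_k$. On $Q$ we have
$p=k$ and $w(x)^k=\max\{1,|x-4^k|^{2^{-k}-1}\}$. The latter function is an $A_1$ weight
with constant at most $C2^k$. Hence
$\langle w\rangle_{p(\cdot),Q}\le(C2^k)^{1/k}\essinf_Qw\lesssim\essinf_Qw$, which suffices.
\end{example}

\section{Matrix Weights and Unbounded Exponents}\label{sec matrix}

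In this section we prove the main theorem. A vector-valued function $f$ belongs to
$L^{p(\cdot)}$ if $|f|$ does, with the same quasi-norm.

\begin{theorem}\label{thm main}
Let $m\in\mathbb{N}$ and $\alpha\in[0,mn)$. Let $p_1,\dots,p_m\in\Plog$ satisfy
$(p_j)_->1$ and \eqref{def q}, and let $W_j$ be a matrix weight of size $d_j$ for each $j$.
Then the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\vec W\in\Apq$;
\item[{\rm(ii)}] there is a constant $C$ such that, for all
$f_j:\rn\to\mathbb{C}^{d_j}$ in $L^{p_j(\cdot)}$,
$$\left\|\MW(\vec f)\right\|_{L^{q(\cdot)}}\le C\prod_{j=1}^m\|f_j\|_{L^{p_j(\cdot)}}.$$
\end{itemize}
The constant $C$ can be chosen to depend only on $n$, $m$, $\alpha$, the sizes $d_j$,
the exponents, and an upper bound for $[\vec W]_{\Apq}$.
\end{theorem}

Take $\alpha=0$ and $d_j=1$, and replace $f_j$ by $w_jf_j$. We obtain the following
statement for the multilinear maximal operator
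$\mathcal{M}(\vec f)(x):=\sup_{Q\ni x}\prod_{j=1}^m\fint_Q|f_j|$.

\begin{corollary}\label{cor scalar}
Let $p_1,\dots,p_m\in\Plog$ with $(p_j)_->1$, and let $1/p:=\sum_j1/p_j$.
Let $w_1,\dots,w_m$ be scalar weights and $w:=\prod_jw_j$. Then $\mathcal{M}$ is bounded from
$\prod_jL^{p_j(\cdot)}_{w_j}$ to $L^{p(\cdot)}_w$ if and only if
$$\sup_Q|Q|^{-m}\|w\one_Q\|_{L^{p(\cdot)}}\prod_{j=1}^m
\|w_j^{-1}\one_Q\|_{L^{p_j'(\cdot)}}<\infty.$$
In particular, \eqref{eq muck} holds for every $p\in\Plog$ with $1<p_-\le p_+\le\infty$.
\end{corollary}

\begin{remark}
The assumption $p_->1$ cannot be dropped from the last assertion. Indeed,
$1\in\mathcal{A}_{p(\cdot)}$ by Lemma \ref{lem cube}, whereas $M$ is unbounded on
$L^{p(\cdot)}$ if $p_-=1$ \cite{dhhms09}. We make no attempt to find the best dependence
of $C$ on the characteristic.
\end{remark}

\subsection{The $A_\infty$ Property of the Dual Weights}\label{sec dual}

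We need reducing operators. They are known in various settings
\cite{g03,kn24,yyz26}, and we include a proof that covers ours.

\begin{lemma}\label{lem reduce}
Let $p\in\mathcal{P}_0$ and $|E|>0$, and let $U$ be a matrix weight of size $d$ with
$\|U\|\one_E\in L^{p(\cdot)}$. There is a positive definite matrix $A$ such that,
for all $v\in\mathbb{C}^d$ and all $d\times d$ matrices $H$,
$$|Av|\sim\big\|\,|Uv|\one_E\big\|_{L^{p(\cdot)}}\quad\text{and}\quad
\|AH\|\sim\big\|\,\|UH\|\one_E\big\|_{L^{p(\cdot)}},$$
with constants depending only on $d$ and $p_-$.
\end{lemma}

\begin{proof}
The function $\rho(v):=\|\,|Uv|\one_E\|_{L^{p(\cdot)}}$ is a quasi-norm on $\mathbb{C}^d$.
Its unit ball is bounded because $|Uv|\ge\|U^{-1}\|^{-1}|v|$. Choose $v_1,\dots,v_d$ in this
ball so that the modulus of the determinant of $V:=(v_1,\dots,v_d)$ exceeds half of its
supremum over all such choices. By Cramer's rule, every $v$ in the ball has coordinates of modulus
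at most $2$ in this basis. Thus $|V^{-1}v|\lesssim\rho(v)$. The quasi-triangle
inequality gives the converse. So $A:=(VV^*)^{-1/2}$ has the first property. The second
follows because the norm of a matrix is comparable to the sum of the lengths of its columns.
\end{proof}

Assume now that $\vec W\in\Apq$, with exponents as in Theorem \ref{thm main}. Note that
$q,p_j'\in\Plog$ and that each $p_j'$ is bounded. For almost every $x\in Q$, all the
factors in the product in Definition \ref{def main}(ii) are finite, since they are positive.
Hence $\|W_j^{-1}\|\one_Q\in L^{p_j'(\cdot)}$. By Lemma \ref{lem reduce}, there are
positive definite matrices $B_{j,Q}$ such that
\begin{align}\label{def B}
\|B_{j,Q}H\|\sim\big\langle\|W_j^{-1}H\|\big\rangle_{p_j'(\cdot),Q}
\end{align}
for all $H$. Define
$$\Gamma_Q(x):=\prod_{j=1}^m\|W_j(x)B_{j,Q}\|\quad\text{and}\quad
\sigma_{j,Q}(y):=\|B_{j,Q}^{-1}W_j^{-1}(y)\|.$$
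For Hermitian matrices $S$ and $T$ we have $\|ST\|=\|TS\|$. We apply \eqref{def B} with
$H:=B_{j,Q}^{-1}$ and with $H:=W_j(x)$. Since Lemma \ref{lem cube} gives
$\|\one_Q\|_{L^{q(\cdot)}}\prod_j\|\one_Q\|_{L^{p_j'(\cdot)}}\sim|Q|^{m-\alpha/n}$, we get
\begin{align}\label{eq normal}
\langle\sigma_{j,Q}\rangle_{p_j'(\cdot),Q}\sim1\quad\text{and}\quad
\langle\Gamma_Q\rangle_{q(\cdot),Q}\lesssim[\vec W]_{\Apq}.
\end{align}

Splittings of multilinear Muckenhoupt conditions into conditions on single weights go
back to \cite{loptt09}; see also \cite{cg20,kn24}. With geometric means, the splitting
requires nothing of the target exponent.

\begin{proposition}\label{prop dual}
For each $j$ and each nonzero matrix $H$, the scalar weight $w:=\|W_j^{-1}H\|$ satisfies
$[w]_{\mathcal{A}_{p_j'(\cdot),\infty}}\lesssim[\vec W]_{\Apq}$. Consequently, there are
$r>1$ and $C>0$, depending only on the parameters listed in Theorem \ref{thm main},
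such that, for all $j$ and all cubes $Q$,
\begin{align}\label{eq RH sigma}
\langle\sigma_{j,Q}\rangle_{rp_j'(\cdot),Q}\le C.
\end{align}
\end{proposition}

\begin{proof}
For every $i$ we have $1\le\|W_i(y)B_{i,Q}\|\sigma_{i,Q}(y)$. Thus
$\|W_j(y)B_{j,Q}\|\le\Gamma_Q(y)\prod_{i\ne j}\sigma_{i,Q}(y)$, and so, for almost every $y$,
$$\langle w\rangle_{p_j'(\cdot),Q}\sim\|B_{j,Q}H\|\le\|B_{j,Q}W_j(y)\|\,w(y)
\le w(y)\,\Gamma_Q(y)\prod_{i\ne j}\sigma_{i,Q}(y).$$
The logarithm of each factor on the right has an integrable positive part on $Q$. We
may therefore take geometric means over $Q$. By \eqref{eq holder} and \eqref{eq normal},
$$\langle w\rangle_{p_j'(\cdot),Q}\lesssim G_Q(w)G_Q(\Gamma_Q)\prod_{i\ne j}G_Q(\sigma_{i,Q})
\lesssim[\vec W]_{\Apq}G_Q(w).$$
This is the first assertion. For the second, apply Theorem \ref{thm RH} with
$t:=p_j'$ and $H:=B_{j,Q}^{-1}$, and use \eqref{eq normal}. By \eqref{eq holder},
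the smallest of the $m$ resulting numbers $r$ works for all $j$.
\end{proof}

\subsection{Boundedness of the Maximal Operator}\label{sec proof}

We keep the assumption $\vec W\in\Apq$ and let implicit constants depend on the
parameters listed in Theorem \ref{thm main}. Fix $f_1,\dots,f_m$ with
$\|f_j\|_{L^{p_j(\cdot)}}\le1$. For a cube $Q$, let
$$A_Q(x):=|Q|^{\frac\alpha n}\prod_{j=1}^m\fint_Q|W_j(x)W_j^{-1}(y)f_j(y)|\,dy
\quad\text{and}\quad
\Lambda_Q:=|Q|^{\frac\alpha n}\prod_{j=1}^m\fint_Q\sigma_{j,Q}|f_j|.$$
We shall use the inequality
\begin{align}\label{eq split}
|W_j(x)W_j^{-1}(y)f_j(y)|\le\|W_j(x)B_{j,Q}\|\,\sigma_{j,Q}(y)|f_j(y)|,
\end{align}
which gives in particular $A_Q\le\Gamma_Q\Lambda_Q$. Let
$\Gamma_Q^*:=|Q|^{-1/q_Q}\Gamma_Q$. By \eqref{eq normal} and Lemmas \ref{lem cube} and
\ref{lem basic}(i), there is $\Psi_Q\in\mathcal{B}$ such that
\begin{align}\label{eq Psi}
\|\Gamma_Q^*\one_Q\|_{L^{q(\cdot)}}\lesssim1\quad\text{and}\quad
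\Gamma_Q^*\lesssim\Psi_Q^{1/q(\cdot)}\ \text{ almost everywhere on }Q.
\end{align}
A countable family $\mathcal{S}$ of cubes is \emph{sparse} if there are pairwise disjoint
sets $E_Q\subset Q$, $Q\in\mathcal{S}$, with $|E_Q|\ge|Q|/2$.
The first lemma is the only place where reverse H\"older's inequality is used.

\begin{lemma}\label{lem tau}
There are numbers $\tau_Q\in(0,1]$, indexed by all cubes, such that
\begin{itemize}
\item[{\rm(i)}] $|\log\tau_Q|\lesssim\omega(Q)$;
\item[{\rm(ii)}] $\sum_{Q\in\mathcal{S}}\tau_Q\lesssim1$ for every sparse family $\mathcal{S}$;
\item[{\rm(iii)}] $\Gamma_Q\Lambda_Q\lesssim\Gamma_Q^*\tau_Q^{1/q_Q}$.
\end{itemize}
\end{lemma}

\begin{proof}
With $r$ as in \eqref{eq RH sigma}, define $\theta\in(0,1)$ by
$\frac1\theta-1=(1-\frac1r)\min_j\frac1{(p_j')_+}$. Since $1/p_j\le1$, we have
\begin{align}\label{eq theta}
\frac1{rp_j'(\cdot)}+\frac1{\theta p_j(\cdot)}
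=1-\left(1-\frac1r\right)\frac1{p_j'(\cdot)}+\left(\frac1\theta-1\right)\frac1{p_j(\cdot)}\le1.
\end{align}
The function $(e+|x|)^{-n/\theta}$ is integrable. Adding it to the majorants of the
$f_j$ given by Lemma \ref{lem basic}(i), and normalizing, we find $\Phi\in\mathcal{B}$ with
$$\Phi(x)\gtrsim(e+|x|)^{-n/\theta}\quad\text{and}\quad|f_j|\lesssim\Phi^{1/p_j(\cdot)}
\ \text{ for all }j.$$
Let $V:=\Phi^\theta$, $\lambda_Q:=(\fint_QV)^{1/\theta}$, and $\tau_Q:=|Q|\lambda_Q$.
By Jensen's inequality, $\tau_Q\le\Phi(Q)\le1$. Moreover,
$$\left[\frac{l(Q)}{e+l(Q)+|c_Q|}\right]^n\lesssim V(Q)\le|Q|^{1-\theta}.$$
Thus $V$ is $N$-tempered with $N\lesssim1$, and (i) holds.

On $Q$ we have $\lambda_Q\le(MV)^{1/\theta}$. As $M$ is bounded on $L^{1/\theta}$,
$$\sum_{Q\in\mathcal{S}}\tau_Q\le2\sum_{Q\in\mathcal{S}}|E_Q|\lambda_Q
\le2\int_{\rn}(MV)^{1/\theta}\lesssim\int_{\rn}\Phi\le1,$$
which is (ii). Finally, we use \eqref{eq holder} with \eqref{eq theta}, then
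\eqref{eq RH sigma}, and then Proposition \ref{prop power} with $p:=\theta p_j$:
$$\fint_Q\sigma_{j,Q}|f_j|\lesssim\langle\sigma_{j,Q}\rangle_{rp_j'(\cdot),Q}
\left\langle V^{\frac1{\theta p_j(\cdot)}}\right\rangle_{\theta p_j(\cdot),Q}
\lesssim\lambda_Q^{1/(p_j)_Q}.$$
By \eqref{def q}, $\sum_j1/(p_j)_Q=1/q_Q+\alpha/n$. Hence
$\Lambda_Q\lesssim\tau_Q^{\alpha/n}\lambda_Q^{1/q_Q}\le(\tau_Q/|Q|)^{1/q_Q}$,
and (iii) follows.
\end{proof}

For the cubes that are not central we use a stopping time argument of the kind
introduced for matrix weights in \cite{cg01,g03}.

\begin{lemma}\label{lem local}
Let $\mathcal{D}$ be a dyadic grid and let $\mathcal{D}_0$ consist of its cubes that
are not central. Then
$$\left\|\sup_{P\in\mathcal{D}_0}A_P\one_P\right\|_{L^{q(\cdot)}}\lesssim1.$$
\end{lemma}

\begin{proof}
By the Fatou property, we may replace $\mathcal{D}_0$ by a finite subfamily $\mathcal{F}$.
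For $Q\in\mathcal{F}$, the \emph{children} of $Q$ are the maximal cubes
$P\in\mathcal{F}$, $P\subsetneq Q$, such that
\begin{align}\label{eq stop}
\fint_P\sigma_{j,Q}|f_j|>2m\fint_Q\sigma_{j,Q}|f_j|\quad\text{for some }j.
\end{align}
They are pairwise disjoint, and those satisfying \eqref{eq stop} for a given $j$ have
total measure at most $|Q|/(2m)$. Let $\mathcal{S}$ consist of the maximal cubes of
$\mathcal{F}$, their children, the children of these, and so on. Removing from each
$Q\in\mathcal{S}$ its children, we see that $\mathcal{S}$ is sparse.

Let $P\in\mathcal{F}$, and let $Q$ be the smallest cube of $\mathcal{S}$ containing $P$.
Then $P$ lies in no child of $Q$, so \eqref{eq stop} fails for every $j$.
By \eqref{eq split} and $|P|\le|Q|$, we get $A_P\le(2m)^m\Gamma_Q\Lambda_Q$.
Since $Q$ is not central, Lemma \ref{lem tau}(i) and (iii), \eqref{eq freeze}, and
\eqref{eq Psi} show that, for almost every $x\in P$,
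$$A_P(x)\lesssim\Gamma_Q^*(x)\tau_Q^{1/q_Q}\sim\Gamma_Q^*(x)\tau_Q^{1/q(x)}
\lesssim\left[\tau_Q\Psi_Q(x)\right]^{1/q(x)}.$$
Therefore $\sup_{P\in\mathcal{F}}A_P\one_P\lesssim\Psi^{1/q(\cdot)}$, where
$\Psi:=\sum_{Q\in\mathcal{S}}\tau_Q\Psi_Q$. By Lemma \ref{lem tau}(ii),
$\int\Psi\lesssim1$, and Lemma \ref{lem basic}(i) gives the desired bound.
\end{proof}

On central cubes we cannot replace $q_Q$ by $q(x)$. The resulting error is not summable
over the cubes, but its supremum can be controlled.

\begin{lemma}\label{lem central}
We have $\left\|\sup_{k\ge0}A_{Q_k}\one_{Q_k}\right\|_{L^{q(\cdot)}}\lesssim1$.
\end{lemma}

\begin{proof}
We abbreviate the subscript $Q_k$ to $k$. We first claim that, for every $i\ge0$,
\begin{align}\label{eq sup}
\left\|\one_{Q_i}\sup_{k\ge i}\Gamma_k^*\right\|_{L^{q(\cdot)}}\lesssim1.
\end{align}
Let $\mathbf{W}:=W_1\otimes\cdots\otimes W_m$ and
$H_k:=|Q_k|^{-1/q_{Q_k}}B_{1,k}\otimes\cdots\otimes B_{m,k}$. The operator norm is
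multiplicative on tensor products, so $\Gamma_k^*=\|\mathbf{W}H_k\|$. As $H_i$ is invertible,
\eqref{eq Psi} shows that $\|\mathbf{W}\|\one_{Q_i}\in L^{q(\cdot)}$. Let $A$ be the matrix
given by Lemma \ref{lem reduce} for $\mathbf{W}$, $q$, and $E:=Q_i$. For $k\ge i$,
$$\|AH_k\|\sim\|\Gamma_k^*\one_{Q_i}\|_{L^{q(\cdot)}}
\le\|\Gamma_k^*\one_{Q_k}\|_{L^{q(\cdot)}}\lesssim1.$$
Thus $\Gamma_k^*\le\|\mathbf{W}A^{-1}\|\|AH_k\|\lesssim\|\mathbf{W}A^{-1}\|$ for all $k\ge i$.
Since $\|\,\|\mathbf{W}A^{-1}\|\one_{Q_i}\|_{L^{q(\cdot)}}\sim1$, the claim follows.

By \eqref{eq sup}, there is $\Theta_i\in\mathcal{B}$ with
$\sup_{k\ge i}\Gamma_k^*\lesssim\Theta_i^{1/q(\cdot)}$ almost everywhere on $Q_i$.
A point $x\in D_i$ belongs to $Q_k$ exactly when $k\ge i$. For such $k$ we use
Lemma \ref{lem tau}(i) and (iii), \eqref{eq freeze}, and Lemma \ref{lem LH}(iii) with $N:=1$.
For almost every $x\in D_i$, they give
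\begin{align*}
A_k(x)&\lesssim\Gamma_k^*(x)\tau_k^{1/q_\infty}
\lesssim\Gamma_k^*(x)\left[\tau_k+(e+|x|)^{-1}\right]^{1/q(x)}\\
&\lesssim\Gamma_k^*(x)\tau_k^{1/q(x)}+\Gamma_k^*(x)2^{-i/q(x)}
\lesssim\left[\tau_k\Psi_k(x)+2^{-i}\Theta_i(x)\right]^{1/q(x)}.
\end{align*}
Hence $\sup_kA_k\one_{Q_k}\lesssim\Psi^{1/q(\cdot)}$, where
$$\Psi:=\sum_{k\ge0}\tau_k\Psi_k+\sum_{i\ge0}2^{-i}\Theta_i.$$
The sets $D_k$ show that $\{Q_k\}_{k\ge0}$ is sparse. So $\int\Psi\lesssim1$ by
Lemma \ref{lem tau}(ii), and the lemma follows from Lemma \ref{lem basic}(i).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm main}]
Assume (i). By homogeneity we may suppose that $\|f_j\|_{L^{p_j(\cdot)}}\le1$ for all $j$.
There are $3^n$ dyadic grids such that every cube $Q$ lies in a cube $P$ of one of them
with $l(P)\le6l(Q)$; see \cite[Lemma 2.5]{hlp13}. Then $A_Q\lesssim A_P$. If $P$ is central,
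choose $k$ with $2l(P)\le2^k<4l(P)$. Then $P\subset Q_k$ and $A_P\lesssim A_{Q_k}$.
Thus $\MW(\vec f)$ is bounded by a constant times the sum of $3^n$ functions as in
Lemma \ref{lem local} and the function in Lemma \ref{lem central}. This proves (ii),
with the stated dependence of the constant.

Conversely, assume (ii) and fix a cube $Q$. For large $L$, the set
$$E:=\left\{y\in Q:\max_j\|W_j^{-1}(y)\|\le L\right\}$$
has positive measure. Let $B_j$ be the matrix given by Lemma \ref{lem reduce} for
$W_j^{-1}$, $p_j'$, and $E$. The set
$$K_j:=\left\{\int_EW_j^{-1}f:\|f\|_{L^{p_j(\cdot)}}\le1\right\}\subset\mathbb{C}^{d_j}$$
is convex and balanced. By Lemma \ref{lem basic}(iii), its support function at $v$ is
comparable to $\|\,|W_j^{-1}v|\one_E\|_{L^{p_j'(\cdot)}}\sim|B_jv|$. The last quantity is
the support function of the ellipsoid $\{B_jz:|z|\le1\}$. A convex set in finite
dimensions contains the interior of its closure. So there is $c>0$, depending only on
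the sizes $d_j$, such that $cB_jz\in K_j$ whenever $|z|\le1$. For each standard basis
vector $e_i$, choose $f_{j,i}$ supported in $E$ with $\|f_{j,i}\|_{L^{p_j(\cdot)}}\le1$ and
$\int_EW_j^{-1}f_{j,i}=cB_je_i$. For almost every $x\in Q$,
$$\Big\|\,\|W_j(x)W_j^{-1}(\cdot)\|\one_E\Big\|_{L^{p_j'(\cdot)}}\sim\|W_j(x)B_j\|
\lesssim\sum_{i=1}^{d_j}\int_Q|W_j(x)W_j^{-1}(y)f_{j,i}(y)|\,dy.$$
Multiplying over $j$, we obtain
$$|Q|^{\frac\alpha n-m}\prod_{j=1}^m
\Big\|\,\|W_j(x)W_j^{-1}(\cdot)\|\one_E\Big\|_{L^{p_j'(\cdot)}}
\lesssim\sum_{i_1,\dots,i_m}\MW(f_{1,i_1},\dots,f_{m,i_m})(x).$$
We take the $L^{q(\cdot)}$ quasi-norm over $Q$, apply (ii), and let $L\to\infty$.
The Fatou property gives $[\vec W]_{\Apq}\lesssim C$. The proof of
Theorem \ref{thm main} is complete.
\end{proof}

\subsection{The Endpoint $p_-=1$}\label{sec weak}

If $p_-=1$, then $p'(\cdot)$ is unbounded. Corollary \ref{cor scalar} therefore supplies
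the maximal estimate that extrapolation (see, for example, \cite{cw17}) requires at this
endpoint. We record one consequence.

\begin{corollary}\label{cor weak}
Let $p\in\Plog$ with $1\le p_-\le p_+<\infty$, let $w\in\mathcal{A}_{p(\cdot)}$, and let
$T$ be a Calder\'on--Zygmund operator. Then, for all bounded $f$ with compact support,
$$\sup_{\lambda>0}\lambda\left\|w\one_{\{|Tf|>\lambda\}}\right\|_{L^{p(\cdot)}}
\lesssim\|wf\|_{L^{p(\cdot)}}.$$
\end{corollary}

\begin{proof}
We have $w^{-1}\in\mathcal{A}_{p'(\cdot)}$ and $(p')_->1$. By Corollary \ref{cor scalar},
$M$ has a finite norm $N$ on $X:=L^{p'(\cdot)}_{w^{-1}}$. Given $g\ge0$ with
$\|g\|_X=1$, let $v:=\sum_{k\ge0}(2N)^{-k}M^kg$. Then $g\le v$, $\|v\|_X\le2$, and
$Mv\le2Nv$. The weak type $(1,1)$ of $T$ with respect to $A_1$ weights
\cite[Section 7.4]{g14} gives
$$\lambda\int_{\{|Tf|>\lambda\}}g\le\lambda\int_{\{|Tf|>\lambda\}}v
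\lesssim\int_{\rn}|f|v\lesssim\|wf\|_{L^{p(\cdot)}}.$$
It remains to take the supremum over $g$ and to use Lemma \ref{lem basic}(iii).
\end{proof}

\section{Exponents Without Regularity}\label{sec rough}

In this section the exponents are only measurable. For a family $\mathcal{Q}$ of pairwise
disjoint cubes, let
$$T_{\mathcal{Q}}(f_1,\dots,f_m):=\sum_{Q\in\mathcal{Q}}\one_Q\prod_{j=1}^m\fint_Q|f_j|.$$
The equivalence of (i) and (ii) below, for $m=2$, is the conjecture in
\cite[Section 5]{cg20}.

\begin{theorem}\label{thm diening}
Let $m\ge2$, let $p_1,\dots,p_m\in\mathcal{P}_0$ satisfy $(p_j)_->1$, and let
$1/p:=\sum_j1/p_j$. Assume that $p_+<\infty$; the exponents $p_j$ may be unbounded.
Then the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\mathcal{M}$ is bounded from $\prod_jL^{p_j(\cdot)}$ to $L^{p(\cdot)}$;
\item[{\rm(ii)}] the operators $T_{\mathcal{Q}}$ are bounded from $\prod_jL^{p_j(\cdot)}$
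to $L^{p(\cdot)}$, uniformly in $\mathcal{Q}$;
\item[{\rm(iii)}] $M$ is bounded on $L^{mp(\cdot)}$ and on $L^{mp_j'(\cdot)}$ for every $j$.
\end{itemize}
\end{theorem}

\begin{remark}
Like Diening's theorem, this is an unweighted statement. With weights, the averaging
criterion is not sufficient even in the linear case \cite{gor26}.
\end{remark}

We need two lemmas. The first is Diening's theorem \cite[Theorem 8.1]{d05}.

\begin{lemma}\label{lem diening}
If $1<t_-\le t_+<\infty$, then the following are equivalent: $M$ is bounded on
$L^{t(\cdot)}$; $M$ is bounded on $L^{t'(\cdot)}$; the operators
$f\mapsto\sum_{Q\in\mathcal{Q}}\one_Q\fint_Q|f|$ are bounded on $L^{t(\cdot)}$, uniformly over
all families $\mathcal{Q}$ of pairwise disjoint cubes.
\end{lemma}

The second is the nonlinear iteration used in \cite{gor26}, which goes back to
\cite{cjr83}. Let $\mathcal{B}_+$ consist of the functions in $\mathcal{B}$ that are
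positive almost everywhere.

\begin{lemma}\label{lem iterate}
Let $K\ge1$, and let $\mathcal{N}$ map $\mathcal{B}_+$ to nonnegative functions with
integral at most $K$. Assume that $\mathcal{N}(\Phi_k)\uparrow\mathcal{N}(\Phi)$ whenever
$\Phi_k\uparrow\Phi$ in $\mathcal{B}_+$. Then, for every $\Phi_0\in\mathcal{B}_+$ with
$\int\Phi_0\le1/2$, there is $\Phi\in\mathcal{B}_+$ with $\Phi\ge\Phi_0$ and
$\mathcal{N}(\Phi)\le2K\Phi$.
\end{lemma}

\begin{proof}
The assumption implies that $\mathcal{N}$ is monotone. Let
$\Phi_{k+1}:=\Phi_0+\mathcal{N}(\Phi_k)/(2K)$. By induction, this sequence increases and
stays in $\mathcal{B}_+$. Its limit $\Phi$ satisfies $\Phi=\Phi_0+\mathcal{N}(\Phi)/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diening}]
Each of the exponents $t\in\{mp,mp_1',\dots,mp_m'\}$ satisfies $1<t_-\le t_+<\infty$.
Let $\Phi_*(x):=e^{-\pi|x|^2}\in\mathcal{B}_+$. Since $T_{\mathcal{Q}}\le\mathcal{M}$,
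(i) implies (ii).

Assume (ii). Let $t$ be one of the exponents above, let $\mathcal{Q}$ be a family of
pairwise disjoint cubes, and let $\|f\|_{L^{t(\cdot)}}\le1$ and $\|g\|_{L^{t'(\cdot)}}\le1$.
By (ii) and Lemma \ref{lem basic}(i) and (iv), the map
$$\mathcal{N}(\Phi):=\left[T_{\mathcal{Q}}\left(\Phi^{1/p_1(\cdot)},\dots,
\Phi^{1/p_m(\cdot)}\right)\right]^{p(\cdot)}$$
satisfies the assumptions of Lemma \ref{lem iterate}, with $K$ independent of $\mathcal{Q}$.
Let $\Phi$ be the function given by that lemma for
$\Phi_0:=(|f|^{t(\cdot)}+|g|^{t'(\cdot)}+\Phi_*)/6$. Then $|f|\le6\Phi^{1/t(\cdot)}$ and
$|g|\le6\Phi^{1/t'(\cdot)}$. Put $\phi_j:=\Phi^{1/p_j(\cdot)}$ and
$\phi:=\prod_j\phi_j=\Phi^{1/p(\cdot)}$. For $Q\in\mathcal{Q}$, the inequality
$\mathcal{N}(\Phi)\le2K\Phi$ gives
\begin{align}\label{eq kappa}
\kappa:=\prod_{j=1}^m\fint_Q\phi_j\lesssim\phi\quad\text{almost everywhere on }Q.
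\end{align}
We claim that
\begin{align}\label{eq pair}
\fint_Q\Phi^{1/t(\cdot)}\fint_Q\Phi^{1/t'(\cdot)}\lesssim\fint_Q\Phi.
\end{align}
Suppose first that $t=mp$. H\"older's inequality gives
$\fint_Q\Phi^{1/t(\cdot)}=\fint_Q\phi^{1/m}\le\kappa^{1/m}$, while \eqref{eq kappa} gives
$\Phi^{1/t'(\cdot)}=\Phi\phi^{-1/m}\lesssim\kappa^{-1/m}\Phi$ on $Q$. So \eqref{eq pair} holds.
Suppose next that $t=mp_j'$. Then
$$\Phi^{1/t(\cdot)}=\Big(\phi^{-1}\Phi\prod_{i\ne j}\phi_i\Big)^{\frac1m}
\quad\text{and}\quad\Phi^{1/t'(\cdot)}=\Phi^{1-\frac1m}\phi_j^{\frac1m}.$$
By \eqref{eq kappa} and H\"older's inequality,
$$\fint_Q\Phi^{1/t(\cdot)}\lesssim\Big(\kappa^{-1}\fint_Q\Phi\prod_{i\ne j}\fint_Q\phi_i\Big)^{\frac1m}
\quad\text{and}\quad
\fint_Q\Phi^{1/t'(\cdot)}\le\Big(\fint_Q\Phi\Big)^{1-\frac1m}\Big(\fint_Q\phi_j\Big)^{\frac1m},$$
and the product of these estimates is \eqref{eq pair}. Summing over $Q$, we get
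$$\sum_{Q\in\mathcal{Q}}|Q|\fint_Q|f|\fint_Q|g|\lesssim\int_{\rn}\Phi\le1.$$
By Lemma \ref{lem basic}(iii), the linear averaging operators are uniformly bounded
on $L^{t(\cdot)}$. Lemma \ref{lem diening} now gives (iii).

Finally, assume (iii). By Lemma \ref{lem diening}, $M$ is bounded on $L^{t(\cdot)}$ for each
$t$ in the list formed by $mp$ and, for all $j$, by $mp_j'$ and $(mp_j')'$. All these exponents
are bounded. So Lemma \ref{lem iterate} applies to
$$\mathcal{N}(\Phi):=\sum_t\left[M\left(\Phi^{1/t(\cdot)}\right)\right]^{t(\cdot)}.$$
Let $\|f_j\|_{L^{p_j(\cdot)}}\le1$, and take
$\Phi_0:=(\Phi_*+\sum_j|f_j|^{p_j(\cdot)})/(2m+2)$. We obtain $\Phi\in\mathcal{B}_+$ with
$|f_j|\lesssim\Phi^{1/p_j(\cdot)}$ and with
$M(\Phi^{1/t(\cdot)})\lesssim\Phi^{1/t(\cdot)}$ for every $t$ in the list. In particular,
$u_j:=\Phi^{1/(mp_j'(\cdot))}$ and $v_j:=\Phi/u_j$ are $A_1$ weights. For an $A_1$ weight,
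the essential infimum, the geometric mean, and the average over a cube are comparable. Since
$\Phi^{1/p_j(\cdot)}=v_ju_j^{1-m}$, it follows that, for every cube $Q$,
$$\fint_Q\Phi^{1/p_j(\cdot)}\le\Big(\essinf_Qu_j\Big)^{1-m}\fint_Qv_j
\lesssim G_Q(u_j)^{1-m}G_Q(v_j)=G_Q\left(\Phi^{1/p_j(\cdot)}\right).$$
That is, each $\Phi^{1/p_j(\cdot)}$ is an $A_\infty$ weight. Geometric means are
multiplicative, and so, for $x\in Q$,
$$\prod_{j=1}^m\fint_Q|f_j|\lesssim G_Q\left(\Phi^{1/p(\cdot)}\right)
=\left[G_Q\left(\Phi^{1/(mp(\cdot))}\right)\right]^m
\le\left[M\left(\Phi^{1/(mp(\cdot))}\right)(x)\right]^m.$$
Hence $\mathcal{M}(\vec f)\lesssim\Phi^{1/p(\cdot)}$ almost everywhere, and
Lemma \ref{lem basic}(i) gives (i). The proof of Theorem \ref{thm diening} is complete.
\end{proof}

\end{document}
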